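# Weak- and strong-disorder laws for the band-center anomaly in one-dimensional lattices with random gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of the band-center anomaly of a one-dimensional lattice with an imaginary random potential of variance $\sigma^2$. As $\sigma\to0$, the pure imaginary eigenvalues form a fraction $c\sigma^2$ of the spectrum, with $c$ universal, and their rescaled energies and participation numbers have a universal limit law. The anomaly has two opposite sides. At equal ${\rm Im}\,E$, the Lyapunov exponent is strictly smaller at the band center than next to it. Nevertheless, strongly localized states are exponentially more frequent at the center, and we find the two exponential rates exactly. For strong uniform disorder of width $W$, the pure imaginary fraction is $1-8/W+O(W^{-3/2})$. All but a fraction $o(1/W)$ of these states have a smaller participation number than every state off the imaginary axis.

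## 1. Introduction

A weak real random potential localizes waves on a chain over a length proportional to the inverse variance of the potential. The coefficient is anomalous at the band center, where localization is weaker than ordinary perturbation theory predicts [1, 2]. The eigenfunction statistics of this Hermitian anomaly are also known [3].

Random gain and loss localize waves as well [4]. Nguyen, Phung and Kim [5] diagonalized chains with an imaginary random potential and observed an anomaly of the opposite sign: the participation number dips at the band center. They associated the dip with a large number of pure imaginary eigenvalues and fitted the law $P\propto W^{-2}$. They also conjectured that at strong disorder these states are more localized than all the others.

Several related results are available. The limiting eigenvalue distribution exists and obeys a Thouless formula [6]. An extensive number of eigenvalues on a symmetry axis has been seen numerically in other localized non-Hermitian systems [7, 8], with a heuristic explanation in [8]. Tail states of imaginary potentials were studied by the optimal-fluctuation method [9]. Closed-form Lyapunov exponents were derived for the random Zakharov–Shabat operator [10] and for general real $2\times2$ matrices close to the identity [11]. A recent weak-disorder expansion treats complex energies outside the clean band [12]. To our knowledge, none of these works determines the weight or the shapes of the pure imaginary states of [5], or explains in what sense their localization is enhanced.

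We address these questions here. Theorems 1 and 2 describe the pure imaginary states at weak disorder. Theorem 3 compares them with their neighbors in the band. Theorem 4 proves a quantitative form of the conjecture of [5].

We borrow several methods. Eigenvalues are counted by a Kac–Rice argument (see [13] for non-Hermitian matrices). Eigenfunctions are represented as two-sided processes, as in [14]. The regularity estimate combines the unitary action of $SL_2(\mathbb R)$, used for weak disorder in [15], with Nash's argument [16]. At strong disorder we use fractional moments [17].

## 2. Theoretical model

### 2.1. Model

We consider

$$E\psi_n=-\psi_{n-1}-\psi_{n+1}+i\epsilon_n\psi_n,\qquad 1\le n\le N,\qquad \psi_0=\psi_{N+1}=0. \tag{1}$$

The $\epsilon_n=\sigma\xi_n$ are independent with a common density $f$. The variable $\xi_n$ has mean 0, variance 1, and a bounded piecewise continuous density supported in $[-K,K]$. The uniform distribution of [5] has $\sigma^2=W^2/12$. Brackets denote expectations, and $C,c'>0$ denote constants that may change from line to line.

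Since ${\rm Im}\,E=\sum\epsilon_n|\psi_n|^2/\sum|\psi_n|^2$, every eigenvalue has $|{\rm Im}\,E|\le K\sigma$. For $E=iy$ with $y$ real, the substitution $\psi_n=i^nu_n$ gives the real recursion

$$u_{n+1}=u_{n-1}+(\epsilon_n-y)u_n. \tag{2}$$

Write $(u_{n+1},u_n)=R_n(\cos\theta_n,\sin\theta_n)$, with $\theta$ taken modulo $\pi$, and put $V=\sin2\theta$. One step of (2) is the matrix $X_{\epsilon_n-y}S$, where

$$X_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

### 2.2. Participation number and Lyapunov exponent

The participation number and the sublattice polarization of a state are

$$P=\frac{(\sum|\psi_n|^2)^2}{\sum|\psi_n|^4},\qquad m=\frac{\sum(-1)^n|\psi_n|^2}{\sum|\psi_n|^2}.$$

Multiplying (1) by $(-1)^n\bar\psi_n$, summing and taking real parts gives $m\,{\rm Re}\,E=0$. If $m=0$, no site carries more than half of the weight. Hence

$${\rm Re}\,E\ne0\ \Longrightarrow\ P\ge2. \tag{3}$$

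The inverse localization length is the Lyapunov exponent $\gamma(E)$ of the transfer matrices of (1). We use two standard facts.

**(F1)** The group generated by the matrices $X_{\epsilon-y}S$ contains all upper and lower shears, hence $SL_2(\mathbb R)$. By Furstenberg's theory [18], $\gamma(iy)>0$. The chain $\theta_n$ converges in law, from any starting point, to a unique stationary law, under which $\gamma(iy)=\langle\ln(R_1/R_0)\rangle$. For small $\omega>0$, $\langle(R_0/R_n)^\omega\rangle\le Ce^{-c'n}$ uniformly in $\theta_0$.

**(F2)** The normalized eigenvalue counting measure of (1) converges weakly, almost surely, to $\mu=\Delta\gamma/2\pi$ [6].

The stationary law has a bounded density $q(\theta)$. Indeed, $x=\tan\theta$ obeys $1/x=\epsilon-y+x'$, where $x'$ is its previous value. So $1/x$ has density at most $\|f\|_\infty$, and $x$ has density at most $\|f\|_\infty/x^2$. Using the recursion once more, the density of $1/x$ also decays quadratically.

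## 3. Analytical results

The limit $N\to\infty$ is always taken first. With $\mathsf P$ the Legendre function, we set

$$\alpha=\sqrt2\ln(1+\sqrt2)\approx1.246,\qquad \beta=\tfrac4{\sqrt6}\ln(\sqrt2+\sqrt3)\approx1.872,$$

$$\kappa=\eta/\sqrt2,\qquad \Pi(\eta)=\mathsf P_{\kappa-1/2}(3).$$

### 3.1. Counting the pure imaginary states

Fix $y$. The stationary chain gives a solution $(u_n)_{n\le0}$ of (2), normalized by $u_0=1$. Take an independent copy $\tilde u$ and put $u_n=(-1)^n\tilde u_{-n}$ for $n\ge0$. With $x_L=u_{-1}$ and $x_R=-u_1$, the glued sequence solves (2) at site 0 if $\epsilon_0=y-x_L-x_R$. Define the measure

$$Q_y(F)=\langle f(y-x_L-x_R)\,F(u)\rangle .$$

It is invariant under the reflection $u_n\mapsto(-1)^nu_{-n}$. By the ergodic theorem, $R_n$ decays in both directions at the rate $\gamma(iy)$.

**Proposition 1.** *For bounded continuous $F$,*

$$\lim_{N\to\infty}\frac1N\Big\langle\sum_{E_k\in i\mathbb R}F({\rm Im}\,E_k,P_k)\Big\rangle=\int_{|y|\le K\sigma}Q_y\big(|m|\,F(y,P)\big)\,dy. \tag{4}$$

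Thus the pure imaginary eigenvalues have line density $\rho(y)=Q_y(|m|)$ and total fraction $\nu=\int\rho\,dy$.

*Proof.* The eigenvalues are almost surely simple, because the discriminant is a nonzero polynomial in the $\epsilon_n$. Fix a site $n$ and all the other potentials. Compute $x_L(y)=u_{n-1}/u_n$ and $x_R(y)=-u_{n+1}/u_n$ from the left and right boundary conditions. Then $iy$ is an eigenvalue with $u_n\neq0$ exactly when $\epsilon_n=y-x_L(y)-x_R(y)$. Differentiating the continued fractions gives

$$\frac{d\epsilon_n}{dy}=\sum_j(-1)^{j-n}\frac{u_j^2}{u_n^2}.$$

Insert $1=\sum_nu_n^2/\sum_ju_j^2$ in the sum over eigenvalues. In the $n$th term, change variables from $\epsilon_n$ to $y$. The weight and the Jacobian combine to $|m|$, so the expected sum is

$$\sum_n\int_{|y|\le K\sigma}\langle f(y-x_L-x_R)|m|F\rangle\,dy .$$

Let $n$ and $N-n$ tend to infinity. By (F1), the two independent half-solutions converge in law on finite windows, and their $\ell^2$ tails are uniformly small in probability. They therefore converge in law in $\ell^2$. The integrand is bounded, and it is almost surely continuous at the limit because $x_L+x_R$ has a density. Dominated convergence gives (4). ∎

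We also need $Q_y$ in terms of the stationary solution run forward. If $F$ is scale invariant and depends only on $(u_j)_{j\le k+1}$, with $k\ge0$, then

$$Q_y(F)=\big\langle F\,u_0^2R_k^{-2}\,q(\theta_k+\pi/2)\big\rangle. \tag{5}$$

To see this, let $p$ be the density of $x_R$. Trading $x_R$ for $\epsilon_0$ gives the weight $f(\epsilon_0)p(-u_1/u_0)$. The pair $x=-u_1/u_0$, $x'=-u_2/u_1$ has joint density $f(\epsilon_1)p(x')/x^2$. Trading $x'$ for $\epsilon_1$ therefore replaces $p(-u_1/u_0)$ by $f(\epsilon_1)p(-u_2/u_1)u_0^2/u_1^2$. Iteration gives the factor $u_0^2\,p(-u_{k+1}/u_k)/u_k^2$, which is the one in (5).

By (5) and stationarity, $u_0^{-2}Q_y$ is shift covariant:

$$Q_y\big(F(u_{\cdot+n})\,u_n^2/u_0^2\big)=Q_y(F). \tag{6}$$

### 3.2. The weak-disorder limit

Put $y=\sigma^2\eta$, $t=\sigma^2j$ and $(a,b)=(u_{2j+1},u_{2j})$. As $\sigma\to0$ with $\eta$ convergent, the diffusion approximation for Markov chains [19] gives convergence in law, on compact time intervals and for convergent initial laws, to

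$$da=b\,(dB_1-\eta\,dt),\qquad db=a\,(dB_2-\eta\,dt). \tag{7}$$

Here $B_1,B_2$ are independent Brownian motions. The generator is $L=\frac12(D_1^2+D_2^2)-\eta(D_1+D_2)$, where $D_1=b\partial_a$ and $D_2=a\partial_b$. The increments of $\ln R_n$ have size $O(\sigma)$ and conditional mean $O(\sigma^2)$. Hence all moments of $\max_{n\le T/\sigma^2}(R_n/R_0)^{\pm1}$ are bounded uniformly in $\sigma$ and $\theta_0$.

The angle of $(a,b)$ is an elliptic diffusion on the circle. For $x=b/a$,

$$dx=dB_2-x^2dB_1+[x^3-\eta(1-x^2)]\,dt .$$

Let $A_\pm=a^2\pm\sqrt2ab+b^2$. The zero-flux solution of the Fokker–Planck equation is the unique stationary density,

$$q_\eta(\theta)=\frac{A_+^{-\kappa-1/2}A_-^{\kappa-1/2}}{\sqrt2\,\pi\,\Pi(\eta)}\bigg|_{R=1}. \tag{8}$$

For the normalization, choose linear coordinates in which $A_+$ is the Euclidean form and use Laplace's integral:

$$\int_0^\pi A_+^{-1}\Big(\frac{A_-}{A_+}\Big)^\lambda d\theta=\sqrt2\int_0^\pi(3+2\sqrt2\cos\varphi)^\lambda d\varphi=\sqrt2\,\pi\,\mathsf P_\lambda(3). \tag{9}$$

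Note that $q_\eta(\theta+\pi/2)=q_{-\eta}(\theta)$. In analogy with (5), define a measure on two-sided paths with $R_0=1$ by

$$Q^\eta(F)=\big\langle F\,b_0^2\,R_T^{-2}q_{-\eta}(\theta_T)\big\rangle \tag{10}$$

for $F$ depending on times up to $T\ge0$, where the average is over the solution of (7) with stationary angle. The definition is consistent because $H=R^{-2}q_{-\eta}(\theta)$ satisfies $LH=0$. For such paths set

$$m=\frac{\int(b^2-a^2)dt}{\int R^2dt},\qquad \hat P=\frac{(\int R^2dt)^2}{\int(a^4+b^4)dt},\qquad n(\eta)=Q^\eta(|m|).$$

**Theorem 1.** *As $\sigma\to0$,*

$$\rho(\sigma^2\eta)\to n(\eta),\qquad \frac{\nu}{\sigma^2}\to c=\int_{\mathbb R}n(\eta)\,d\eta\in(0,\infty).$$

*The law of $({\rm Im}\,E/\sigma^2,\sigma^2P)$ among pure imaginary states converges to the law of $(\eta,\hat P)$ under $c^{-1}|m|\,dQ^\eta\,d\eta$, and $0<\hat P<\infty$ almost surely. None of these limits depends on the distribution of $\xi_n$. Moreover,*

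$$n(\eta)\le\frac{\alpha}{2\pi^2\Pi(\eta)^2}. \tag{11}$$

In particular, the participation number of these states scales as $W^{-2}$, the power fitted in [5]. The weight in (5) contains the density $q$ itself, so the diffusion approximation alone does not prove the theorem. We need two lemmas.

**Lemma 1.** *Let $\sigma$ be small, $|y|\le K\sigma$ and $\Lambda=1+|\eta|$. Then*

1. $\|q\|_4\le C\Lambda^{3/8}$;
2. $q\to q_\eta$ *in $L^4$ as $\sigma\to0$ with $\eta$ convergent;*
3. $Q_y(1)\le Ce^{-c'|\eta|}$.

*Proof.* Stationarity says that $q=\langle Y\rangle$, where $Y$ is the push-forward of $q$ under $X_{\epsilon-y}S$. The shear $X_s$ has angular derivative $(1+sV+s^2\sin^2\theta)^{-1}$. Hence $\langle\|Y\|_4^4\rangle\le(1+C\Lambda\sigma^2)\|q\|_4^4$. Since $\langle Y^2\rangle\ge q^2$, we have $\langle(Y^2-q^2)^2\rangle\le\langle Y^4\rangle-q^4$ pointwise. With $\phi=q^2$, this gives

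$$\langle\|Y^2-\phi\|_2^2\rangle\le C\Lambda\sigma^2\|\phi\|_2^2 .$$

Let $U_g\phi=|(g^{-1})'|^{1/2}\phi\circ g^{-1}$ be the unitary action of matrices on $L^2$ of the circle. Write $U_s=U_{X_s}$ and $\tilde\phi=U_S\phi$. Then $Y^2=(1+O(\sigma))U_{\epsilon-y}\tilde\phi$ pointwise, so

$$\langle\|U_{\epsilon-y}\tilde\phi-\phi\|_2^2\rangle\le C\Lambda\sigma^2\|\phi\|_2^2 .$$

The density of $\xi$ is bounded below on some interval $J$. By Markov's inequality,

$$\|U_{\sigma\xi-y}\tilde\phi-\phi\|_2\le C\sqrt\Lambda\,\sigma\|\phi\|_2$$

for $\xi$ in a subset of $J$ of measure greater than $3|J|/4$. Differences of points of this subset cover $[-|J|/2,|J|/2]$. Unitarity and the group law then give, for all $s$,

$$\|U_s\tilde\phi-\tilde\phi\|_2+\|\tilde\phi-\phi\|_2\le C\sqrt\Lambda\,(|s|+\sigma)\|\phi\|_2 .$$

Thus $\phi$ is almost invariant under both $X_s$ and $SX_sS=X_s^{\rm T}$. The rotation by $\delta$ equals $X_{-\tan(\delta/2)}X^{\rm T}_{\sin\delta}X_{-\tan(\delta/2)}$, so

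$$\|\phi(\cdot+\delta)-\phi\|_2\le C\sqrt\Lambda\,(|\delta|+\sigma)\|\phi\|_2,\qquad|\delta|\le1. \tag{12}$$

Average (12) over $0\le\delta\le c'/\sqrt\Lambda$, noting that $\sigma\sqrt\Lambda\to0$ uniformly. This yields $\|\phi\|_2\le C\Lambda^{1/4}\|\phi\|_1$. Since $\|\phi\|_2=\|q\|_4^2$ and $\|\phi\|_1\le\|q\|_4^{4/3}$, statement 1 follows.

For bounded $\eta$, (12) makes $\phi$ precompact in $L^2$ along any sequence $\sigma\to0$. Hence $q$ is precompact in $L^4$. Every limit is stationary for the limiting diffusion, which proves statement 2.

Statement 3 follows from statement 1 and (5) when $\eta$ is bounded. Let $\eta$ be large and positive; for negative $\eta$, replace $V$ by $-V$. Two steps change the angle by

$$\Delta\theta=(\epsilon_1-y)\cos^2\theta-(\epsilon_2-y)\sin^2\theta+O(\sigma^2).$$

So $\langle\Delta\theta\rangle=-y\cos2\theta+O(\sigma^2)$ and $c'\le\langle\Delta\theta^2\rangle/\sigma^2\le C$. Take $\lambda=c_0\eta$ with $c_0$ small, so that $\lambda\sigma\le1$. Taylor expansion gives

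$$\langle e^{\lambda\Delta V}\rangle-1\le\lambda\sigma^2\Big[-\eta\cos^22\theta+C|\cos2\theta|-2V\frac{\langle\Delta\theta^2\rangle}{\sigma^2}+C\sigma\Big].$$

The bracket is at most $C$ everywhere. It is at most $-c'$ on $\{V\ge-1/2\}$: the third term dominates near $V=1$, and the first dominates elsewhere. Stationarity of $\langle e^{\lambda V}\rangle$ therefore gives ${\rm Prob}(V\ge0)\le Ce^{-\lambda/2}$. A shift of $\theta$ by $\pi/2$ reverses $V$, so Hölder's inequality yields

$$Q_y(1)\le2\int_{V\ge0}q(\theta)q(\theta+\tfrac\pi2)\,d\theta\le2\,{\rm Prob}(V\ge0)^{2/3}\|q\|_4^{4/3}.$$

Together with statement 1, this proves statement 3. ∎

**Lemma 2.** *Locally uniformly in $\eta$,*

$$\frac{\gamma(i\sigma^2\eta)}{\sigma^2}\to g_c(\eta)=\frac14+\frac{2\mathsf P'_{\kappa-1/2}(3)}{\mathsf P_{\kappa-1/2}(3)}>0. \tag{13}$$

*For fixed $\eta$ there is $\omega>0$ such that $\langle(R_0/R_n)^\omega\rangle\le Ce^{-c'\sigma^2n}$, uniformly in $\theta_0$ and in small $\sigma$.*

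*Proof.* By (F1), the diffusion approximation and the moment bounds, the limit exists and $4g_c$ is the stationary growth rate of $\ln R^2$, or equally of $\ln A_+$. Direct differentiation gives

$$L\ln A_+=1+(\kappa+\tfrac12)(A_-/A_+-3).$$

Equation (9) and the identity $(z^2-1)\mathsf P_\lambda'=(\lambda+1)(\mathsf P_{\lambda+1}-z\mathsf P_\lambda)$ give the formula in (13). Using $\ln R^2$ instead gives

$$g_c=\tfrac14\int_0^\pi(\cos^22\theta-2\eta V)\,q_\eta\,d\theta. \tag{14}$$

This is positive because (8) favors $\eta V<0$.

The elliptic angular diffusion mixes uniformly. So for some $T$ we have $\langle\ln(R_T/R_0)\rangle\ge2$ for every $\theta_0$. For small $\sigma$, the corresponding average over $2\lfloor T/\sigma^2\rfloor$ lattice steps is at least 1. The moment bounds then give $\langle(R_0/R_n)^\omega\rangle\le1-\omega/2$ over this block for small $\omega$. Iterating with the Markov property finishes the proof. ∎

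*Proof of Theorem 1.* Fix $\eta$ and normalize $R_0=1$. Use (5) with $k=2\lfloor T/\sigma^2\rfloor$. By Cauchy–Schwarz, replacing $q$ by $q_\eta$ in the weight costs at most

$$\|F\|_\infty\langle R_k^{-4}\rangle^{1/2}\|q\|_2^{1/2}\|q-q_\eta\|_4\to0 .$$

The diffusion approximation now shows that $Q_y\to Q^\eta$ on every finite time window. In particular, $Q^\eta$ is invariant under $(a,b)(t)\mapsto(-a,b)(-t)$.

Next, divide the negative sites into blocks of length about $\sigma^{-2}$. Lemma 2 and the moment bounds show that the maximum of $R_n^{\omega/2}$ over the $j$th block has stationary mean at most $Ce^{-c'j}$. For an event $\mathcal A$ depending on the past, (5) and Lemma 1 give $Q_y(\mathcal A)\le C\,{\rm Prob}(\mathcal A)^{1/2}$. Therefore the tails $\sigma^2\sum_{n<-T/\sigma^2}(u_n^2+u_n^4)$ tend to zero in $Q_y$-measure as $T\to\infty$, uniformly in $\sigma$. Reflection gives the same on the right.

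The integrals defining $m$ and $\hat P$ are thus finite, and $(m,\sigma^2P)$ converges in law to $(m,\hat P)$. Statement 3 of Lemma 1 lets us integrate over $\eta$ in (4) by dominated convergence.

To prove (11), pair adjacent sites:

$$|m|\le\frac{\sum_nu_n^2(|\cos2\theta_n|+|\cos2\theta_{n-1}|)}{2\sum_nu_n^2}.$$

Applying (6) term by term gives $Q_y(|m|)\le\frac12Q_y(|\cos2\theta_0|+|\cos2\theta_{-1}|)$. The two cosines differ in modulus by $O(\sigma)$, so $n(\eta)\le Q^\eta(|\cos2\theta_0|)$. By (8) and (10), the density of $\theta_0$ under $Q^\eta$ is

$$\frac{\sin^2\theta}{2\pi^2\Pi(\eta)^2\,(1-V^2/2)}. \tag{15}$$

Integrating $|\cos2\theta|$ against it gives (11). Finally, $c>0$ follows from Theorem 2 below, whose proof does not use this fact. ∎

### 3.3. States far along the imaginary axis

**Theorem 2.** *As $|\eta|\to\infty$, the bound (11) becomes sharp:*

$$n(\eta)\sim\frac{2\alpha}{\pi}|\eta|\,e^{-2\alpha|\eta|}. \tag{16}$$

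*Conditionally on $\eta$, the limit variable $|\eta|\hat P$, which represents $P\,|{\rm Im}\,E|$, tends in probability to $\pi^2/(2\alpha)\approx3.96$.*

*Proof.* The symmetry $(a,\eta)\mapsto(-a,-\eta)$ lets us take $\eta>0$. By (15), $Q^\eta$ has mass $(2\sqrt2\pi\Pi^2)^{-1}$. After normalization, the law of $\theta_0$ does not depend on $\eta$.

For $t>0$, (10) is the Doob transform of (7) by $H$. Its generator is $L+\Gamma(\ln H,\cdot)$, where $\Gamma(F,G)=\sum_iD_iF\,D_iG$. In the time $\tau=\eta t$ this becomes $\mathcal V+\eta^{-1}\mathcal B$, with

$$\mathcal V=-D_1-D_2+2^{-1/2}\,\Gamma\big(\ln\tfrac{A_+}{A_-},\cdot\big),\qquad \mathcal B=\tfrac12(D_1^2+D_2^2)-\tfrac12\Gamma\big(\ln(a^4+b^4),\cdot\big).$$

Using $\Gamma(\theta,\theta)=1-V^2/2$ and $\Gamma(\theta,\ln R^2)=V\cos2\theta$, we find

$$\mathcal V\theta=\cos2\theta,\qquad \mathcal V\ln R^2=-\frac{V^3}{1-V^2/2}.$$

On compact $\tau$-intervals the path converges to an orbit of $\mathcal V$. By reflection this also holds for $\tau<0$. The orbit runs from $V=-1$ to $V=1$, and up to a constant factor $R^2=|\cos2\theta|/(1-V^2/2)$. Since $d\tau=d\theta/\cos2\theta$,

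$$\int R^2d\tau=\frac\pi{\sqrt2},\qquad \Big|\int(b^2-a^2)d\tau\Big|=\int(a^4+b^4)d\tau=\alpha. \tag{17}$$

It remains to control the tails uniformly in $\eta$. Put $w=1+V$, $z=\eta w$ and $G=R^{1/4}(w+1/\eta)^{-1/2}$. For small $w$ we have $\mathcal Bw=1+O(\sqrt w)$ and $\Gamma(w,w)=4w+O(w^2)$. Hence, for $w\le w_0$,

$$\frac{(\mathcal V+\eta^{-1}\mathcal B)G}{G}\le\frac14-\frac{4z^2+2z+1}{2(1+z)^2}+C(\sqrt{w_0}+\eta^{-1/2}).$$

The fraction containing $z$ is at least $1/2$, so the right side is below $-1/8$ for small $w_0$ and large $\eta$. For $w\ge w_0$, the left side converges uniformly to

$$-\frac{V^3}{8(1-V^2/2)}-(1-V),$$

which is strictly negative on $[-1,1]$. Thus $e^{c'\tau}G$ is a nonnegative supermartingale for large $\eta$, with initial value at most $w(\theta_0)^{-1/2}$. By the maximal inequality, $\sup_{\tau\geq0} e^{c'\tau}R^{1/4}$ is tight uniformly in $\eta$.

The integrals therefore converge to (17). This gives $|m|\to\sqrt2\alpha/\pi$ and $\eta\hat P\to\pi^2/(2\alpha)$ in probability. Laplace's method in (9) gives $\Pi(\eta)^2\sim e^{2\alpha\eta}/(4\pi\eta)$, and (16) follows. ∎

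### 3.4. The band-center anomaly

We now compare the center with its neighborhood. Let $T_c(g)$ be the limit, as $\sigma\to0$, of the fraction of pure imaginary eigenvalues that satisfy $\gamma(E)>g\sigma^2$. Let $T_b(g)$ be the corresponding $\mu$-fraction among eigenvalues with $\delta<|{\rm Re}\,E|<2\delta$, where $\sigma\to0$ first and then $\delta\to0$.

**Theorem 3.** *For $k\in(0,\pi)$ with $k\ne\pi/2$, locally uniformly,*

$$\frac{\gamma(-2\cos k+i\sigma^2\eta)}{\sigma^2}\to\frac{g_b(\eta\sin k)}{\sin^2k},\qquad g_b(\eta)=\frac\eta2\coth\beta\eta-\frac18. \tag{18}$$

*At equal ${\rm Im}\,E$, localization is weaker at the center: for every $\eta$,*

$$g_c(\eta)<\frac\eta2\coth2\eta-\frac18<g_b(\eta). \tag{19}$$

*Strongly localized states are nevertheless exponentially more frequent there: as $g\to\infty$,*

$$T_c(g)=e^{-(4\alpha+o(1))g},\qquad T_b(g)=e^{-(4\beta+o(1))g}, \tag{20}$$

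*with $4\alpha\approx4.99$ and $4\beta\approx7.49$.*

Formula (18) is a phase-averaging result of the same functional form as the one in [10]. We derive it because the comparison requires its constants.

*Proof of (18).* Write $\psi_j=v_1e^{ikj}+v_2e^{-ikj}$ for $j=n-1,n$. One step multiplies $v$ by $\exp[(\epsilon_n-y)M_n/(2\sin k)]$, where

$$M_n=\begin{pmatrix}1&e^{-2ikn}\\-e^{2ikn}&-1\end{pmatrix},\qquad M_n^2=0.$$

Let $z=(|v_1|^2-|v_2|^2)/|v|^2$ and $\eta'=\eta\sin k$. Take $\Phi=\ln|v|+G(z)$ with $G$ smooth on $[-1,1]$. By Taylor expansion, the conditional mean increment of $\Phi$ is

$$\frac{\sigma^2}{\sin^2k}\Big[\mathcal L\Phi+\sum_{j=\pm2,\pm4}e^{ijkn}\Phi_j(v)\Big]+O(\sigma^3),$$

where the $\Phi_j$ are smooth functions of the direction of $v$. The off-diagonal part of $M_n$ preserves $|v|$ and generates rotations of the Bloch sphere. It contributes $\frac14\partial_z(1-z^2)\partial_zG$ to $\mathcal L\Phi$. The diagonal part generates a vector field $Z$ with $Z\ln|v|=z$ and $Zz=2(1-z^2)$. It contributes $(Z^2/8-\eta'Z/2)\Phi$. With $h=(1-z^2)G'+z/2$, the sum is

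$$\mathcal L\Phi=\tfrac14(3-2z^2)h'-\eta'h-\tfrac18 .$$

Put $\zeta=\int_0^z4\,dz'/(3-2z'^2)\in[-\beta,\beta]$, and choose

$$h=\frac{e^{\eta'\zeta}-\cosh\beta\eta'}{2\sinh\beta\eta'},$$

understood as a limit at $\eta'=0$. Since $h(\pm1)=\pm1/2$, the function $G$ is smooth, and $\mathcal L\Phi=g_b(\eta')$ identically.

The direction of $v$ changes by $O(\sigma)$ per step, and $e^{ijk}\ne1$. Summation by parts shows that the oscillating terms have long-time average $O(\sigma)$. Taking a uniformly distributed initial direction gives (18).

*Proof of (19).* The function $\chi(r)=\sqrt{\sinh r}\,\mathsf P_{\kappa-1/2}(\cosh r)$ has logarithmic derivative $v_\kappa$ satisfying

$$v_\kappa'=\kappa^2-v_\kappa^2-\frac1{4\sinh^2r},\qquad v_\kappa=\frac1{2r}+O(r)\quad(r\to0).$$

With $\cosh d=3$, equation (13) reads $g_c+1/8=v_\kappa(d)/\sqrt2$. The function $v_0$ is decreasing and $v_0(d)>0$. So $\ell=1/v_0$ is positive on $(0,d]$, and $\ell'=1+\ell^2/(4\sinh^2r)$.

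Since $\sinh^2\kappa\ell\ge\kappa^2\ell^2$, the function $\bar v=\kappa\coth\kappa\ell$ satisfies

$$(\bar v-v_\kappa)'\ge-(\bar v+v_\kappa)(\bar v-v_\kappa).$$

Near $r=0$, the integrating factor and $\bar v-v_\kappa$ are both $O(r)$. Hence $v_\kappa\le\bar v$.

The density $q_0\propto(1+\cos^22\theta)^{-1/2}$ decreases with $\cos^22\theta$. So (14) gives $g_c(0)<1/8$, that is, $\ell(d)>2\sqrt2$. This proves the first inequality in (19). The second follows from $\beta<2$.

*Proof of (20).* Use coordinates $x={\rm Re}\,E=-2\cos k$ and $\eta={\rm Im}\,E/\sigma^2$. For a smooth $\varphi$ with compact support in $\{0<|x|<2\}$, (F2) and (18) give

$$\int\varphi\,d\mu=\frac1{2\pi}\iint(\partial_\eta^2\varphi+\sigma^4\partial_x^2\varphi)\frac{\gamma}{\sigma^2}\,dx\,d\eta\ \to\ \frac1{2\pi}\iint\varphi\,g_b''(\eta\sin k)\,dx\,d\eta .$$

The limit has total mass $\int_{-2}^2dx/(2\pi\sin k)=1$, so no mass escapes. Combining this with Theorem 1 and Lemma 2,

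$$T_b(g)=\int_{g_b>g}g_b''\,d\eta,\qquad T_c(g)=\frac1c\int_{g_c>g}n\,d\eta .$$

The level sets of $g_b$ and $g_c$ have measure zero, since both functions are analytic and nonconstant. Both grow like $|\eta|/2$; for $g_c$ this follows from (8) and (14). Finally, $1-2g_b'(\eta)=e^{-(2\beta+o(1))\eta}$ as $\eta\to\infty$, while $n$ obeys (16). This gives (20). ∎

At $\eta=0$, equation (2) is equivalent to the Hermitian band-center problem, so $g_c(0)\approx0.114$ is the coefficient of [2]. It is to be compared with $g_b(0)\approx0.142$. The enhancement in (20) arises because the pure imaginary eigenvalues reach much further in ${\rm Im}\,E$ than their neighbors.

### 3.5. Strong disorder

**Theorem 4.** *Let $\epsilon_n$ be uniform on $[-W/2,W/2]$. As $W\to\infty$,*

$$\nu=1-\frac8W+O(W^{-3/2}),$$

*and the mean of $1/P$ over pure imaginary states is $1-4/W+O(W^{-3/2})$. Only a fraction $o(1/W)$ of these states have $P\ge2$. By (3), all the remaining ones have a smaller participation number than every state with ${\rm Re}\,E\neq0$.*

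*Proof.* Let $\Psi=|m|F(1/P)$ with $F$ Lipschitz on $[0,1]$. Then $\Psi$ is bounded, and it is Lipschitz in the $\ell^1$ norm of the weights $u_n^2/\sum_j u_j^2$.

Set $\omega=3/4$. Given the sites further left, $t=1/x_L=\epsilon_{-1}-y+x'$ is uniform on an interval of length $W$. So the conditional mean of $|x_L|^\omega$ is at most $CW^{-\omega}$. Iterating, and using reflection,

$$\langle|u_n|^\omega\rangle\le(CW^{-\omega})^{|n|}.$$

We make three replacements in (4). Each costs $O(W^{-2\omega})=O(W^{-3/2})$.

1. Replace $f(y-x_L-x_R)$ by $1/W$. The two differ only if $|x_L+x_R|>D$, where $D=W/2-|y|$. This has probability at most $C(WD)^{-\omega}$, whose average over $y$ is $O(W^{-2\omega})$.
2. Discard the sites $|n|\ge2$. This changes $\Psi$ by at most $C\sum_{|n|\ge2}|u_n|^\omega$.
3. Replace $\Psi(x_L,x_R)$ by $\Psi(x_L,0)+\Psi(0,x_R)-\Psi(0,0)$. The error is at most $C\min(1,x_L^2,x_R^2)\le C|x_Lx_R|^\omega$.

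Now $\Psi(1/t,0)-\Psi(0,0)=O(1/(1+t^2))$. The range of $t$ contains $[-D/2,D/2]$ unless $|x'|>D/2$. After averaging over $y$, extending this range to $\mathbb R$ costs $O(W^{-2}\ln W)$. Therefore

$$\int Q_y(\Psi)\,dy=F(1)+\frac2W\int_{\mathbb R}\big[m_tF(1/P_t)-F(1)\big]dt+O(W^{-3/2}),$$

where

$$m_t=\frac{|t^2-1|}{t^2+1},\qquad P_t=\frac{(1+t^2)^2}{1+t^4}.$$

The elementary integrals $\int(1-m_t)\,dt=4$ and $\int m_t(1-1/P_t)\,dt=2$ give the first two claims. Since $P_t<2$ except at $t=\pm1$, the last claim follows by taking Lipschitz functions $F$ that decrease to the indicator of $[0,1/2]$. ∎

## 4. Conclusion

We have derived the weak- and strong-disorder laws for the pure imaginary states observed in [5]. At weak disorder they carry a universal spectral weight $c\sigma^2$, and their participation numbers are of order $\sigma^{-2}$. At fixed ${\rm Im}\,E$, the anomaly weakens localization, as it does for a real potential. Enhancement appears in the distribution over eigenvalues, whose tail of large Lyapunov exponents decays with rate $4\alpha$ at the center and $4\beta$ beside it. At strong disorder, the conjecture of [5] holds for the participation number, apart from a fraction $o(1/W)$ of the pure imaginary states.

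Two questions remain open. The constant $c$ is given by a path integral with the explicit bound (11), but we have no closed form for it. Also, our weak-disorder comparison concerns Lyapunov exponents; we have not proved an inequality between the window-averaged participation numbers plotted in [5] in that regime.
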